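\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\en}[1]{\|#1\|_{\mathcal E}}

\begin{document}
\title{Inelasticity of Kink-Antikink Collisions\\ in a Nonlinear Beam Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider kink-antikink collisions for the beam equation with a $\phi^4$ potential. In published simulations, slow pairs rebound with essentially their incoming speed, and the one-degree-of-freedom collective coordinate model is exactly elastic. We prove that the collision in the full equation is not. For each speed $0<v\le 3/5$ we construct the unique pure incoming pair. For all but finitely many of these speeds, and hence for all small ones, its distance from any given outgoing pair is bounded below by a multiple of $t^{-4}$ at all large times. Nor does it converge exponentially to any stationary state. The cause is the oscillatory tail of the kink. In crossing the other kink, the tail is partly converted into a second evanescent wave, which a collision without radiation cannot contain.
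\end{abstract}

\section{Introduction}

Traveling waves of nonlinear beam equations have mostly been studied one at a time, with existence and stability as the main questions \cite{CM,lev,IPS}. Their collisions in the biharmonic $\phi^4$ model
\begin{equation}\label{beam}
u_{tt}=-u_{xxxx}-V'(u),\qquad V(u)=\tfrac12(u^2-1)^2,
\end{equation}
were investigated numerically by Decker et al.\ \cite{source}. They found that a kink and an antikink rebound nearly elastically at speeds below $0.5108$, are trapped at speeds up to $0.5895$, and separate more slowly after one bounce at higher speeds. Decker, Demirkaya, Manton and Kevrekidis \cite{DDMK} explained the rebound by an asymptotic force law, and mixed dispersion was treated in \cite{Tsolias}. These works leave open whether the rebound is exactly elastic. We know of no rigorous result on collisions for Eq.~(\ref{beam}).

For the quartic KdV equation, Martel and Merle proved inelasticity in perturbative regimes \cite{MM1,MM2} and, through the tail of the solution, in an explicit range of speeds \cite{MM3}. A recent preprint \cite{kdv} treats all speed ratios using a spatial Laplace transform. Slow kinks pose a particular difficulty. In the $\phi^6$ model, Moutinho \cite{Mou} showed that the change of speed in a slow kink-kink collision is smaller than every power of the speed, and left inelasticity open. A defect that small cannot be detected by expanding the solution in the speed.

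Let $\varphi_c(x-ct)$, $|c|\le3/5$, be the traveling kink of Proposition~\ref{kink} below, and put $\en g^2=\|g\|_{H^2}^2+\|g_t\|_{L^2}^2$. The \emph{incoming pair} of speed $v$ is
\[
U^-=\varphi_v(x-vt)-\varphi_v(x+vt)-1 .
\]
An \emph{outgoing pair} is any function
\[
U^+=\varphi_{c_1}(x-c_1t-\xi_1)-\varphi_{c_2}(x-c_2t-\xi_2)-1,\qquad -\tfrac35\le c_1<c_2\le\tfrac35,\quad \xi_j\in\R .
\]

\begin{theorem}\label{main}
Let $0<v\le3/5$ and $a=\sqrt{1-v^2/4}$.

\noindent(a) Exactly one solution $u_v$ of Eq.~(\ref{beam}) satisfies $\liminf_{t\to-\infty}t^4\en{u_v-U^-}=0$. It is even in $x$, and $\en{u_v-U^-}=O(e^{-\theta|t|})$ as $t\to-\infty$ for every $\theta<2av$.

\noindent There is a finite, possibly empty, set $\mathcal Z\subset(0,3/5]$ such that the following hold for $v\notin\mathcal Z$, and in particular for all sufficiently small $v$.

\noindent(b) For every outgoing pair, $\liminf_{t\to+\infty}t^4\en{u_v-U^+}>0$.

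\noindent(c) There is no stationary solution $\Phi$ with $\en{u_v-\Phi}=O(e^{-\theta t})$ as $t\to+\infty$ for some $\theta>0$.
\end{theorem}

The range of speeds contains both the no-bounce and the trapping windows of \cite{source}. Pure multi-kinks are usually defined by exponential convergence \cite{CJ,Mou}. Part (b) excludes elastic collisions in that class and in a larger one. It does not exclude convergence at a rate of $t^{-4}$ or slower.

The proof never follows the solution through the collision. If no radiation is emitted, the radiation amplitude vanishes at all real wavenumbers, and therefore on a complex curve. The incoming solution gives this amplitude a pole on that curve, with residue proportional to a scattering coefficient $\Gamma(v)$ of a single kink. We show that $\Gamma(v)$ grows like $v^{-2}$ as $v\to0$. The idea that an incoming tail obstructs elasticity goes back to \cite{MM3}, while the obstruction used here comes from the complex tail exponents of a fourth-order equation.

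\section{Analytical Methods}

We write Eq.~(\ref{beam}) as
\[
Pu=n(u),\qquad P=\partial_t^2+\partial_x^4+4,\qquad n(u)=6u-2u^3,
\]
so that $n(\pm1)=\pm4$ and $n'(\pm1)=0$. Solutions are taken with $(u+1,u_t)\in C(\R;H^2\times L^2)$. They exist globally, because $H^2$ is an algebra and the conserved energy $\int(\frac12u_t^2+\frac12u_{xx}^2+V(u))\,dx$ bounds $\|u_t\|_2$ and $\|u_{xx}\|_2$. Constants $C,\delta>0$ may change from line to line and may depend on $v$.

We use the transform and the dispersion curve
\[
\widetilde F(\kappa,s)=\iint F(t,x)e^{\kappa x-st}\,dx\,dt,\qquad
\mathcal C=\{(\kappa,s)\in\mathbb C^2:\ s^2+\kappa^4+4=0\}.
\]
The curve is smooth, so the identity theorem applies along any path in it.

\begin{lemma}\label{path}
Let $(\kappa_0,s_0)\in\mathcal C$ with $\re s_0\ge0$. There is a path $(\vartheta\kappa_0,s(\vartheta))$, $0\le\vartheta\le1$, in $\mathcal C$ with $s(0)=\pm2i$, $s(1)=s_0$ and $0\le\re s(\vartheta)\le\re s_0$.
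\end{lemma}

\begin{proof}
We need $s^2=-4(1-\vartheta^4)+\vartheta^4s_0^2$. This segment lies in the closed upper or lower half-plane, where there is a continuous square root with nonnegative real part. It also lies in the convex set $\{s^2:0\le\re s\le\re s_0\}$.
\end{proof}

The next lemma says that a solution with no radiation in either time direction is exponentially localized. Its first step adapts the frequency splitting of Kenig, Ponce and Vega \cite{KPV}. The second is the division argument of Rellich-type theorems \cite{Hor}.

\begin{lemma}\label{rellich}
Let $0<a\le1$, and let $g$ be real with $(g,g_t)\in C(\R;H^2\times L^2)$ and $Pg=F$. Suppose that
\[
\en{g(t)}+\|F(t)\|_2\le Ce^{-\theta|t|},\qquad |F|\le F_0+Cg^2,
\]
where $\theta>0$ and $e^{\sigma|x|}F_0\in L^1_tL^2_x\cap L^2(\R^2)$ for all $\sigma<a$. Then $e^{\sigma|x|}g\in L^2(\R^2)$ for all $\sigma<a$.
\end{lemma}

\begin{proof}
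\emph{Step 1: some exponential decay.} Put $\epsilon(L)=\sup_t\|g(t)\|_{L^2(x>L)}$, which tends to $0$ as $L\to\infty$. Let $\omega(k)=\sqrt{k^4+4}$. It is holomorphic and equal to $k^2+O(1)$ for $|\im k|\le\frac12$. For $T>0$ let
\[
m_\pm(k)=\sqrt{T/\pi}\int_0^\infty e^{-T(k\mp q)^2}dq,\qquad m_++m_-=1 .
\]
We regard $\omega$ and $m_\pm$ as Fourier multipliers. The function $z=g+i\omega^{-1}g_t$ satisfies $z_t=-i\omega z+i\omega^{-1}F$ and $g=\re z$. For $|t|\le T$, apply Duhamel's formula to $m_+z$ from time $T$, and to $m_-z$ from time $-T$. The data contribute $O(e^{-\theta T})$ in $L^2$. The source at time $t'$ is acted on by
\[
\mathcal M=m_\pm\,\omega^{-1}e^{-i\omega(t-t')},\qquad 0\le\pm(t'-t)\le2T .
\]

For real $k$ we have $|\mathcal M|\le1$. For $0\le\sigma\le\frac12$ we have $\im\omega(k+i\sigma)=2\sigma k+O(1)$ and $|m_\pm(k+i\sigma)|\le e^{T/4}m_\pm(k)$. Also $m_\pm(k)\le e^{-Tk^2}$ when $\pm k\le0$. Hence $|\mathcal M|\le Ce^{C_1T}$ on the strip $0\le\im k\le\frac12$. Conjugating by $e^{x/2}$ gives
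\[
\|1_{x>5L/4}\,\mathcal M\,1_{x<L}\|_{L^2\to L^2}\le Ce^{C_1T-L/8}.
\]
Since $\|g\|_{L^\infty(x>L)}\le C\epsilon(L)^{1/2}\|g\|_{H^1}^{1/2}$, we also have
\[
\|1_{x>L}F\|_{L^1_tL^2_x}\le Ce^{-aL/2}+C\epsilon(L)^{3/2}.
\]
Take $T=L/(16C_1)$, and use $\|g(t)\|_2\le Ce^{-\theta T}$ for $|t|\ge T$. The result is
\[
\epsilon(5L/4)\le C\epsilon(L)^{3/2}+Ce^{-\delta L}.
\]

Choose $\eta$ with $C\eta^{1/2}\le\frac12$, and then $L_0$ with $\epsilon(L_0)\le\eta/2$ and $Ce^{-\delta L_0/2}\le\eta/2$. For $\sigma_0=\min(L_0^{-1}\ln2,\,2\delta/5)$, the bound $\epsilon(L)\le\eta e^{-\sigma_0L}$ holds at $L_0$ and passes from $L$ to $5L/4$. Thus $\epsilon$ decays exponentially. The same argument applies for $x<0$. By interpolation, $|g|\le Ce^{-\sigma_1|x|}$ for some $\sigma_1>0$.

\emph{Step 2: the full rate.} Suppose $e^{\sigma_2|x|}g\in L^2$, as is true for $\sigma_2=0$. Then $e^{\sigma|x|}F\in L^2$ for every $\sigma<\min(a,\sigma_2+\sigma_1)$. By interpolation with the time decay, $\widetilde F$ is holomorphic near the set $\{|\re\kappa|<\sigma,\ \re s=0\}$.

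Near $\re\kappa=\re s=0$ the transform $\widetilde g$ is holomorphic too, and $\widetilde F=(s^2+\kappa^4+4)\widetilde g$. So $\widetilde F$ vanishes on $\mathcal C$ near $(0,\pm2i)$. By Lemma~\ref{path}, it vanishes at all points of $\mathcal C$ with $|\re\kappa|<\sigma$ and $\re s=0$. For imaginary $s\ne\pm2i$ the roots in $\kappa$ are simple, so $\widetilde g(\cdot,s)$ extends holomorphically to $|\re\kappa|<\sigma$.

For any monic quartic $q$ and holomorphic $G$,
\[
|G(\kappa_0)|^2\le C_\eta\iint_{|\kappa-\kappa_0|<\eta}|qG|^2 .
\]
To see this, apply the maximum principle on a circle of radius in $[\eta/4,\eta/2]$ that stays $\eta/40$ away from the zeros of $q$. Take $G=\widetilde g(\cdot,s)$ and integrate over $\im\kappa_0$ and $\im s$. The Plancherel and Paley--Wiener theorems give $e^{\sigma'|x|}g\in L^2$ for all $\sigma'<\sigma$. Finitely many repetitions prove the lemma.
\end{proof}

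\section{Single Kink Solutions}

\subsection{Steady State and Moving Kinks}

A traveling wave $\varphi(x-ct)$ satisfies
\begin{equation}\label{ode}
\varphi''''+c^2\varphi''+V'(\varphi)=0 .
\end{equation}
The roots of $\kappa^4+c^2\kappa^2+4$ are $\pm\lambda$ and $\pm\bar\lambda$, where
\[
\lambda=a+ib,\qquad a=\sqrt{1-c^2/4},\qquad b=\sqrt{1+c^2/4}.
\]
For $|c|\le3/5$ we have $0.95<a\le1\le b<1.05$. The existence of kinks for such equations is classical \cite{PT,BS}. We need a nondegenerate analytic family, so we give a construction. The change of variables in Step~2 is taken from \cite{PT,BV}.

\begin{proposition}\label{kink}
For $|c|\le3/5$, Eq.~(\ref{ode}) has exactly one odd solution $\varphi_c$ with $\varphi_c-1\in H^2(0,\infty)$ and $\varphi_c\ge\psi:=\min(3x/4,1)/\sqrt2$ for $x\ge0$. Moreover:

\noindent(i) $L_c=\partial^4+c^2\partial^2+V''(\varphi_c)$ is nonnegative, with kernel spanned by $\varphi_c'$.

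\noindent(ii) $\varphi_c=1-\re(A_ce^{-\lambda x})+O(e^{-2ax})$ as $x\to+\infty$, also after differentiation, with $A_c\ne0$.

\noindent(iii) $c\mapsto\varphi_c-\varphi_0$ is real analytic on a neighborhood of $[-\frac35,\frac35]$, with values in $\{h:\cosh(0.9x)h\in H^4\}$.
\end{proposition}

\begin{proof}
Put $\gamma=c^2\le0.36$.

\emph{Step 1: half-line inequalities.} For $m\ge1$ let
\[
I_m(h)=\int_0^\infty(h''^2-\gamma h'^2+mh^2)\,dx,\qquad S=\sqrt{2\sqrt m-\gamma}>1 .
\]
If $h(0)=0$, then
\begin{equation}\label{half}
I_m(h)=Sh'(0)^2+\|h''+Sh'+\sqrt m\,h\|_2^2,\qquad \|h'\|_\infty^2\le I_m(h)/S .
\end{equation}
If also $h'(0)=0$, then $\|h\|_\infty^2\le I_m(h)/(2\sqrt m\,S)$. The identity follows by integration by parts. For the two bounds, extend $h$ as an odd function or by zero, respectively, and apply the Cauchy--Schwarz inequality to its Fourier transform, using
\[
\int_\R\frac{k^2\,dk}{k^4-\gamma k^2+m}=\frac\pi S,\qquad \int_\R\frac{dk}{k^4-\gamma k^2+m}=\frac{\pi}{\sqrt m\,S}.
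\]
Now $6\psi^2-2=1-3(1-9x^2/16)_+$ and $\int_0^{4/3}3x^2(1-9x^2/16)\,dx=128/135$. Since $|h|\le x\|h'\|_\infty$,
\begin{equation}\label{coer}
\int_0^\infty\big(h''^2-\gamma h'^2+(6\psi^2-2)h^2\big)\,dx\ge\tfrac7{135}I_1(h)\qquad\text{if }h(0)=0 .
\end{equation}

\emph{Step 2: the rise from $0$ to $1$.} A kink satisfies the first integral
\begin{equation}\label{first}
\varphi'\varphi'''-\tfrac12\varphi''^2+\tfrac\gamma2\varphi'^2+V(\varphi)=0,
\end{equation}
which conversely implies Eq.~(\ref{ode}) where $\varphi'>0$. Regard $Y=(\varphi')^{3/2}$ as a function of $u=\varphi$. Then $\varphi''=\frac23Y^{1/3}Y_u$, and Eq.~(\ref{first}) becomes
\begin{equation}\label{lap}
-Y_{uu}=\tfrac32V(u)Y^{-5/3}+\tfrac34\gamma Y^{-1/3}.
\end{equation}
Given $p>0$, impose $Y_u(0)=0$ and $Y(1)=p^{3/2}$. The constant $p^{3/2}$ is a subsolution, and $p^{3/2}+C(1-u^2)$ is a supersolution for large $C$. The right side of Eq.~(\ref{lap}) decreases in $Y$. Hence there is a unique solution, and it is concave, decreasing, and continuous in $p$.

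The function $Y_0=V^{3/4}$ satisfies $-Y_0''=\frac32(1-2u^2)VY_0^{-5/3}$, so $Y\ge V^{3/4}$ by the maximum principle. We obtain a solution of Eq.~(\ref{ode}) on an interval $[0,x_p]$, with
\[
\varphi(0)=\varphi''(0)=0,\qquad\varphi(x_p)=1,\qquad\varphi'(x_p)=p,\qquad\varphi\ge\tanh(x/\sqrt2).
\]
Put $q_1(p)=-\varphi''(x_p)=\frac23p^{1/2}|Y_u(1)|$. Concavity gives a lower bound for it. Integrating Eq.~(\ref{lap}), with $V\le Y^{4/3}$ and $Y\ge p^{3/2}$, gives an upper bound:
\begin{equation}\label{q1}
\tfrac23p^{1/2}(2^{-3/4}-p^{3/2})\le q_1(p)\le1+\gamma/2 .
\end{equation}

\emph{Step 3: the tail.} Let $G(u)=2\bar u(1+\bar u)$ with $\bar u=\max(u,1/\sqrt2)$. Define $\widehat V$ by $\widehat V(1)=0$ and $\widehat V'(u)=G(u)(u-1)$. Then $\widehat V=V$ for $u\ge1/\sqrt2$, while $\widehat V''\ge1$ and $G>9/4$. The functional
\[
\int_0^\infty\big(\tfrac12w''^2-\tfrac\gamma2w'^2+\widehat V(1+w)\big)\,dx
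\]
is uniformly convex on $\{w\in H^2:w(0)=0\}$. It has a unique minimizer with $w'(0)=p$. This minimizer vanishes for $p=0$ and is locally Lipschitz in $p$, in $H^2$ and hence in $H^4$. So $q_2(p)=-w''(0)$ is continuous, and it is $O(p)$ as $p\to0$. Multiplying the Euler--Lagrange equation by $w$ gives
\begin{equation}\label{q2}
pq_2(p)\ge I_{9/4}(w)\ge Sp^2,\qquad S=\sqrt{3-\gamma}.
\end{equation}

\emph{Step 4: matching.} By Eqs.~(\ref{q1}) and (\ref{q2}), $q_1(p)=q_2(p)=:q$ for some $p>0$, and $p\le q/S\le1.18/\sqrt{2.64}<0.73$. Write
\[
w=p\,\nu^{-1}e^{-Sx/2}\sin\nu x+w_0,\qquad \nu=\tfrac12\sqrt{3+\gamma}.
\]
The first term is annihilated by $\partial^2+S\partial+\frac32$, and it is at least $-p\nu^{-1}e^{-\pi S/(2\nu)}\ge-0.08p$. Also $w_0(0)=w_0'(0)=0$. By Eq.~(\ref{half}), $I_{9/4}(w_0)\le pq-Sp^2\le q^2/(4S)$, so $|w_0|\le q/(\sqrt{12}\,S)$. Therefore $1+w>0.73>1/\sqrt2$, and $1+w$ solves Eq.~(\ref{ode}).

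Join $1+w(x-x_p)$ to the solution of Step~2. The third derivatives agree at $x_p$ by Eq.~(\ref{first}). The odd extension is a kink. Since $\tanh(2\sqrt2/3)>0.73$, it satisfies $\varphi\ge1.03\,\psi$ for $x\ge0$.

\emph{Step 5: conclusions.} For $u\ge\psi$ we have $V''(u)\ge6\psi^2-2$. Applying Eq.~(\ref{coer}) to the difference of two solutions gives uniqueness. It also shows that $L_c$ is positive on odd functions, and on even functions that vanish at $0$. Every even function is a multiple of $\varphi_c'$ plus one that vanishes at $0$, and $L_c\varphi_c'=0$. This proves (i).

Part (ii) is the usual expansion on the stable manifold of a saddle-focus. As $a>0.9$, the operator $L_c$ is Fredholm of index zero between the odd weighted spaces in (iii), and so it is invertible. The analytic implicit function theorem gives local branches. They remain above $\psi$, so they coincide with $\varphi_c$.
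\end{proof}

\subsection{Conservation Laws}

Let $M_c=\int\varphi_c'^2dx$. The kink has momentum $\mathcal P(c)=cM_c$, and we denote its energy by $E(c)$. Differentiating Eq.~(\ref{ode}) gives $L_c\partial_c\varphi_c=-2c\varphi_c''$. Hence
\begin{equation}\label{mom}
\mathcal P'(c)=M_c+\langle L_c\partial_c\varphi_c,\partial_c\varphi_c\rangle>0,\qquad E'(c)=c\,\mathcal P'(c).
\end{equation}

\subsection{Scattering of a Tail by a Kink}\label{scat}

Fix $v\in(0,3/5]$, and take $\varphi$, $A$, $\lambda$ at $c=v$. In the frame $y=x+vt$ of the incoming antikink, the tail of the kink is proportional to $e^{\mu t-\lambda y}$, where $\mu=2v\lambda$. This leads us to define
\[
W=n'(\varphi)=6(1-\varphi^2),\qquad
\mathcal L=(\mu+v\partial_y)^2+\partial_y^4+4-W,\qquad
d(\kappa)=(\mu-v\kappa)^2+\kappa^4+4 .
\]
Note that $(\mathcal L+W)e^{-\kappa y}=d(\kappa)e^{-\kappa y}$.

\begin{lemma}\label{roots}
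The polynomial $d$ has no root with $|\re\kappa|\le\frac12$. Its roots in the right half-plane are $\lambda$ and a simple root $\kappa_*\ne\lambda$. The root $\kappa_*$ is analytic in $v$ and tends to $1-i$ as $v\to0$. Its real part $\sigma_*$ satisfies $\frac12<\sigma_*<1.4<\frac32a$.
\end{lemma}

\begin{proof}
For $\kappa=\sigma+ik$ with $|\sigma|\le\frac12$,
\begin{align*}
\re d&=v^2\big[(2a-\sigma)^2-(2b-k)^2\big]+\sigma^4-6\sigma^2k^2+k^4+4\\
&\ge-0.36\,(2.45+4.2|k|+k^2)+k^4-1.5k^2+4\ \ge\ k^4-2.7k^2+2.3>0 .
\end{align*}
Next, $d=(\kappa-\lambda)\big[(\kappa+\lambda)(\kappa^2+\lambda^2)+v^2(\kappa-3\lambda)\big]$. At $v=0$, the only root of the cubic factor in the right half-plane is $1-i$. By continuity there is exactly one such root for every $v$. It differs from $\lambda$, since $4\lambda^3\ne2v^2\lambda$.

By partial fractions,
\[
\kappa_*=-i\lambda+v^2\Big(\frac{-2+2i}{\kappa_*+\lambda}+\frac{1-2i}{\kappa_*-i\lambda}\Big).
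\]
If $\sigma_*\ge1.4$, both denominators have real part at least $2.35$. For such a denominator $z$ and any $\zeta$, we have $\re(\zeta/z)\le(|\zeta|+\re\zeta)/4.7$. This gives $\sigma_*\le1.05+0.36\,(2\sqrt2+\sqrt5-1)/4.7<1.4$, a contradiction.
\end{proof}

By Lemma~\ref{roots}, the Green's function of $\mathcal L+W$ decays at a rate larger than $\frac12$. So $\mathcal L$ is Fredholm of index zero from $H^4$ to $L^2$, and from $e^{-y/2}H^4$ to $e^{-y/2}L^2$, with the same kernel. Since $\mathcal L=L_v+2\mu v\partial_y+\mu^2$,
\[
\re\big(\mu^{-1}\langle\mathcal Lh,h\rangle\big)=\re\mu\,\big(\|h\|_2^2+|\mu|^{-2}\langle L_vh,h\rangle\big).
\]
The kernel is therefore trivial. Let $h\in e^{-y/2}H^4$ be the solution of $\mathcal Lh=We^{-\lambda y}$.

As $y\to-\infty$, we have $We^{-\lambda y}=6A+6\bar Ae^{-2iby}+O(e^{ay})$. Put
\[
h_\infty=\frac{6A}{d(0)}+\frac{6\bar Ae^{-2iby}}{d(2ib)},\qquad d(2ib)=4a^2v^2+16b^4+4\in\R .
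\]
Subtracting a smooth cutoff of $h_\infty$ from $h$ leaves a source of size $O(e^{-a|y|})$. Consequently
\begin{equation}\label{h}
h=1_{y<0}\,h_\infty+O(e^{-|y|/2}),
\end{equation}
and likewise for two derivatives. We define the \emph{conversion coefficient}
\begin{equation}\label{gamma}
\Gamma(v)=\int_\R Wf\,e^{\kappa_*y}\,dy,\qquad f=e^{-\lambda y}+h .
\end{equation}
The integral converges because $Wf$ is bounded and is $O(e^{-(a+1/2)y})$ at $+\infty$. Up to a nonzero factor, $\Gamma$ is the amplitude of the wave $e^{-\kappa_*y}$ behind the antikink.

\begin{proposition}\label{conv}
As $v\to0$, $v^2\Gamma(v)\to-8i|A_0|^2/M_0\ne0$. The set $\mathcal Z$ of zeros of $\Gamma$ in $(0,3/5]$ is finite.
\end{proposition}

\begin{proof}
By Proposition~\ref{kink}(iii) and $\sigma_*<1.4$, the functions $e^{y/2}We^{-\lambda y}$ and $e^{-y/2}We^{\kappa_*y}$ are analytic in $v$ with values in $L^2$, up to and including $v=0$. The integral $\int We^{(\kappa_*-\lambda)y}dy$ is analytic there too. So $\Gamma$ is real analytic on a neighborhood of $(0,3/5]$, and it suffices to find the limit.

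Write $h=\alpha\varphi'+h^\perp$ with $\int h^\perp\varphi'\,dy=0$, and note that $\mathcal L=L_v+4v^2(\lambda\partial_y+\lambda^2)$. On the weighted spaces, $L_v$ is Fredholm with kernel spanned by $\varphi'$. For small $v$, the norm of $h^\perp$ in $e^{-y/2}H^4$ thus satisfies $\|h^\perp\|\le C(1+v^2|\alpha|)$, uniformly in $v$. Pairing the equation with $\varphi'$ gives
\[
4\lambda^2M_v\,v^2\alpha=\int W\varphi'e^{-\lambda y}dy+O(v^2\|h^\perp\|).
\]
Hence $v^2\alpha$ and $h^\perp$ remain bounded.

At $v=0$ the function $W\varphi'=(\partial^4+4)\varphi'$ is even. Integrate by parts against $e^{\lambda y}$, using Proposition~\ref{kink}(ii). The term $\frac12A_0\lambda e^{-\lambda y}$ in $\varphi'$ contributes $-2A_0\lambda^4=8A_0$. Its conjugate contributes a multiple of $\lambda^2+\bar\lambda^2=0$. Thus $\int W\varphi'e^{\pm\lambda y}dy=8A_0$. Since $\kappa_*\to\bar\lambda$ and $4\lambda^2\to8i$, we obtain $v^2\Gamma\to8A_0\cdot8\bar A_0/(8iM_0)$.
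\end{proof}

\section{Kink-Antikink Collisions}

\subsection{A Linear Estimate}

The following localized energy estimate is of the kind used to construct multi-solitons in \cite{CJ,CF}. We state it for positive times. Time reversal gives the version for $U^-$.

\begin{lemma}\label{lin}
Let $U=\varphi(x+vt)-\varphi(x-vt)-1$. For all sufficiently large $T$ and all $T'\ge T$, every solution of $g_{tt}+g_{xxxx}+V''(U)g=F$ satisfies
\[
K:=\sup_{[T,T']}t^3\en g\le CB,\qquad B:=T'^4\en{g(T')}+\int_T^{T'}t^4\|F\|_2\,dt,
\]
with $C$ independent of $T$ and $T'$.
\end{lemma}

\begin{proof}
\emph{Zero modes.} Let $c=\pm v$, and evaluate profiles at $x-ct$. The functions $Z_0=\varphi_c'$ and $Z_1=\partial_c\varphi_c-t\varphi_c'$ solve the equation linearized at the single kink. So the pairings $\Lambda_j=\int(g_tZ_j-g\,\partial_tZ_j)\,dx$ satisfy
\[
|\dot\Lambda_j|\le Ct^j\big(\|F\|_2+e^{-\delta t}\en g\big).
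\]
The combination
\[
\ell_c=\Lambda_1+t\Lambda_0=\int\big(g_t\,\partial_c\varphi_c+g\,(\varphi_c'+c\,\partial_c\varphi_c')\big)\,dx
\]
therefore obeys $t^3|\ell_c|\le C(B+K/T)$. On $(g,g_t)=(\varphi_c',-c\varphi_c'')$ it equals $\mathcal P'(c)$, which is nonzero by Eq.~(\ref{mom}). Together with Proposition~\ref{kink}(i), this gives
\begin{equation}\label{one}
\|g_t+cg_x\|_2^2+\langle L_cg,g\rangle\ge\delta\en g^2-C\ell_c^2 .
\end{equation}
Put $\ell^2=\ell_v^2+\ell_{-v}^2$.

\emph{Energy.} Choose a smooth odd $\beta$ with $0\le\beta'\le5/4$ and $\beta=v$ on $[0.9v,\infty)$. With $\beta$ and $\beta'$ evaluated at $x/t$, set
\begin{align*}
Q&=\int\big(\tfrac12g_t^2+\tfrac12g_{xx}^2+\tfrac12V''(U)g^2+\beta g_tg_x\big)\,dx,\\
J&=\int\beta'\big(\tfrac12g_t^2+\tfrac32g_{xx}^2-2g^2+\tfrac xtg_tg_x\big)\,dx .
\end{align*}
The quantities $U_t+\beta U_x$ and $\beta'(V''(U)-4)$ are $O(e^{-\delta t})$. Integration by parts, justified by density, gives
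\[
\dot Q=-J/t+O\big(t^{-3}\en g^2+\|F\|_2\en g\big).
\]

We claim that both $Q$ and $Q-J/5$ are at least $\delta\en g^2-C\ell^2$. Take smooth functions of $x/t$ with $\chi_-^2+\chi_0^2+\chi_+^2=1$, where $\chi_\pm=1$ near $\pm v$ and $\chi_\pm$ is supported where $\beta=\pm v$ and $\beta'=0$. Localizing the forms costs $O(t^{-1})\en g^2$. The pieces $\chi_\pm$ are covered by Eq.~(\ref{one}). For the piece $\chi_0$, up to exponentially small errors, both integrands are at least
\[
\tfrac38g_t^2+\tfrac18g_{xx}^2+2g^2-v|g_tg_x| .
\]
This is coercive, because $v|g_tg_x|\le\frac14g_t^2+0.36g_x^2$ and $\|g_x\|_2^2\le\frac14\|g_{xx}\|_2^2+\|g\|_2^2$. The claim follows, and so
\[
\frac d{dt}(t^5Q)\ge-C\big(t^4\ell^2+t^2\en g^2+t^5\|F\|_2\en g\big).
\]
Integrate from $t$ to $T'$ and multiply by $t$. This yields $K^2\le C(B^2+KB+K^2/T^2)$.
\end{proof}

Suppose $t^4\|F\|_2$ is integrable at infinity. By the lemma, the solutions with zero data at $T'$ converge as $T'\to\infty$. The limit satisfies
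\begin{equation}\label{solve}
\en{g(t)}\le Ct^{-3}\int_t^\infty t'^4\|F(t')\|_2\,dt' .
\end{equation}

\subsection{The Incoming Solution}\label{inc}

For $t<0$ put $X=-vt$ and $y=x-X$. Write $U^-=1+w_1+w_2$, and introduce the leading tails $\rho_j$:
\begin{align*}
w_1&=\varphi(x+X)-1,&\rho_1&=-\re(Ae^{-\lambda(x+X)}),\\
w_2&=-\varphi(y)-1,&\rho_2&=-\re(Ae^{\lambda y}).
\end{align*}
Let $W_j=n'(1+w_j)=-12w_j-6w_j^2$, so that $W_2=W(y)$. Since $PU^-=n(1+w_1)+n(1+w_2)-4$,
\begin{equation}\label{R0}
n(U^-)-PU^-=W_2w_1-6w_1^2w_2=O(e^{-2a\max(|x|,X)}).
\end{equation}

The first correction has a right, a left and a middle part:
\[
g_R=-\re(Ae^{\mu t}h(y)),\qquad g_L(t,x)=g_R(t,-x),\qquad g_M=-\re(Ae^{\mu t}h_\infty(y)).
\]
We have $e^{\mu t-2iby}=e^{2avt-2ibx}$, and $d(2ib)$ is real, so $g_M$ is even in $x$. Hence $g_1=g_R+g_L-g_M$ is even. By construction,
\[
Pg_R=W_2(g_R+\rho_1),\qquad Pg_L=W_1(g_L+\rho_2),\qquad Pg_M=-12\rho_1\rho_2 .
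\]
By Eq.~(\ref{h}), each of the three parts is $O(e^{-2aX})$, and
\begin{equation}\label{parts}
g_R=O(e^{-2aX-y/2})\ \ (y\ge0),\qquad g_L-g_M=O(e^{-(2a+1)X-y/2})\ \ (x\ge0),
\end{equation}
together with their derivatives up to second order. In particular $\en{g_1}\le CX^{1/2}e^{-2aX}$ for $X\ge1$.

The residual $P(U^-+g_1)-n(U^-+g_1)$ is even, and it equals
\begin{multline*}
W_2(\rho_1-w_1)+(W_1+12\rho_1)\rho_2+6w_1^2w_2\\
+W_1g_L+(W_2-n'(U^-))g_1-W_2(g_L-g_M)+O(g_1^2).
\end{multline*}
For $x\ge0$, the first three terms are $O(e^{-2a(x+X)}e^{ay})=O(e^{-3aX-ax})$. The next two are $O(e^{-a(x+X)-2aX})$, of the same size. The sixth is $O(e^{-(2a+1)X-(a-1/2)|y|})$. The residual is therefore $O(e^{-3aX})$ in $L^2$.

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Put $u=U^-+g_1+r$. Then $r$ solves the linear equation of Lemma~\ref{lin}, with a source equal to minus the residual plus $O(|g_1r|+r^2)$. By Eq.~(\ref{solve}), the associated map is a contraction on $\{\sup_{t\le-T}e^{5aX/2}\en r\le1\}$ for large $T$. The source of its fixed point is $O(e^{-3aX})$ in $L^2$. We obtain a solution $u_v$ with
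\begin{equation}\label{exp}
u_v=U^-+g_1+r,\qquad\en r\le C|t|e^{-3aX}\quad(t\le-T).
\end{equation}

For uniqueness, suppose that another solution $u$ has $\epsilon_j=t_j^4\en{(u-u_v)(t_j)}\to0$ along a sequence $t_j\to-\infty$. While it is bounded, $g=u-u_v$ solves the same linear equation with $\|F\|_2\le C(e^{-\delta|t|}\en g+\en g^2)$. Let $K$ be the supremum of $|t|^3\en g$ over $[t_j,t']$, where $t'\le-T$. As long as $K\le1$, Lemma~\ref{lin} gives $K\le C\epsilon_j+CK/T$. For large $T$, continuity in $t'$ yields $K\le2C\epsilon_j$ on all of $[t_j,-T]$. Letting $j\to\infty$ gives $g=0$. Evenness follows from uniqueness.
\end{proof}

\subsection{Inelasticity}

\begin{proof}[Proof of Theorem~\ref{main}(b) and (c)]
We assume that (b) or (c) fails, and show that $\Gamma(v)=0$.

\emph{Step 1: the outgoing state.} Suppose that (b) fails. Along a sequence of times $U^+$ is asymptotically even, so the sum of its two centers tends to zero. This forces $c_1=-c_2$ and $\xi_1=-\xi_2$. Conservation of energy and Eq.~(\ref{mom}) give $c_2=v$. By (a), $u_v(-t-\xi_2/v,x)=u_v(t,x)$. Hence $\en{u_v-U^+}=O(e^{-\theta t})$ for every $\theta<2av$. In this case we put $X=v|t|$.

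If (c) fails, we write $U^+=\Phi$. This function satisfies $\Phi+1=O(e^{-|x|})$. In this case we put $X=v|t|$ for $t<0$ and $X=0$ for $t\ge0$.

Let $\eta(t)$ be smooth, with $\eta=0$ for $t\le-1$ and $\eta=1$ for $t\ge1$. Set $g=u_v-\eta U^+-(1-\eta)U^-$. Then $Pg=R-D$, where
\[
R=n(u_v)-\eta PU^+-(1-\eta)PU^-,\qquad D=(2\eta'\partial_t+\eta'')(U^+-U^-).
\]
By Eq.~(\ref{R0}) and $n'(\pm1)=0$,
\begin{equation}\label{R}
|R|\le C\big(e^{-2a\max(|x|,v|t|)}+e^{-a||x|-X|}|g|+g^2\big),\qquad|D|\le C1_{|t|\le1}e^{-a|x|}.
\end{equation}
For $0<\sigma<a$ we have $e^{\sigma|x|-a||x|-X|}\le e^{\sigma X}$, and $e^{\sigma X}\en g$ decays exponentially in $|t|$. So Lemma~\ref{rellich} applies. Interpolating its conclusion with the time decay gives
\begin{equation}\label{wt}
e^{\alpha|x|+\beta X+\epsilon|t|}g\in L^2(\R^2)\qquad\text{if }\alpha,\beta\ge0,\quad2\alpha+\beta<2a,
\end{equation}
for some $\epsilon=\epsilon(\alpha,\beta)>0$. In particular, $\widetilde g$, $\widetilde R$ and $\widetilde D$ are holomorphic near $\re\kappa=\re s=0$. Therefore
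\begin{equation}\label{zero}
\widetilde R-\widetilde D=0\quad\text{on }\mathcal C\text{ near }(0,\pm2i).
\end{equation}

\emph{Step 2: continuation of $\widetilde D$.} For any real $\xi$ and $|\re\kappa|<a$,
\begin{gather*}
\int\big(\varphi(x+\xi)-\varphi(x-\xi)\big)e^{\kappa x}dx=\frac{2\sinh\kappa\xi}{\kappa}\cdot\frac{\int W\varphi'e^{\kappa x}dx}{\kappa^4+v^2\kappa^2+4},\\
\int(\Phi+1)e^{\kappa x}dx=\frac{\int(n(\Phi)+4)e^{\kappa x}dx}{\kappa^4+4}.
\end{gather*}
The integrals on the right converge for $|\re\kappa|<2a$. Put $\Pi(\kappa)=(\kappa^4+v^2\kappa^2+4)(\kappa^4+4)$. Then $\Pi\widetilde D$ extends holomorphically to $|\re\kappa|<2a$ and all $s$.

Let $s_*=\mu-v\kappa_*$, so that $(\kappa_*,s_*)\in\mathcal C$ and $\tau_*:=\re s_*=v(2a-\sigma_*)>0$. By Lemma~\ref{roots},
\[
\Pi(\kappa_*)=s_*^2(s_*+v\kappa_*)(s_*-v\kappa_*)=2v\mu s_*^2(\lambda-\kappa_*)\ne0 .
\]

\emph{Step 3: the regular part of $\widetilde R$.} Let
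\[
R_1=1_{t\le-1}W_2(\rho_1+g_R)=-1_{t\le-1}W(y)\re\big(Ae^{\mu t}f(y)\big),\qquad y=x-X .
\]
We claim that, for some $\epsilon>0$,
\begin{equation}\label{claim}
(R-R_1)e^{\sigma x-\tau t}\in L^1(\R^2)\qquad\text{if }\ 0<\sigma<\sigma_*+\epsilon,\quad-\epsilon<\tau<\tau_*+\epsilon .
\end{equation}
On $x\le0$ the factor $e^{\sigma x}$ is integrable. Moreover, $R$ and $R_1$ decay exponentially in time, uniformly in $x$, and for $t<0$ they do so at any rate below $2av$. As $\tau_*<2av$, this settles $x\le0$. On $x\ge0$, every inequality between exponents used below is strict and leaves room for a factor $e^{\epsilon(x+|t|)}$. It therefore suffices to take the weight $e^{\sigma_*x}$ for $t\ge-1$, and $e^{\sigma_*x+\tau_*|t|}$ for $t\le-1$.

For $t\ge-1$, use Eq.~(\ref{R}). Its first term is integrable because $\sigma_*<2a$. The term $g^2$ is integrable by Eq.~(\ref{wt}) with $\alpha=\sigma_*/2$. The middle term, with the weight, is at most $Ce^{(\sigma_*-a)x+aX}|g|$. It is integrable by Eq.~(\ref{wt}) with $\beta=a$ and $\max(\sigma_*-a,0)<\alpha<a/2$.

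For $t\le-1$, the weight is $e^{\sigma_*x+(2a-\sigma_*)X}=e^{\sigma_*y+2aX}$. By Eq.~(\ref{R0}),
\[
R-R_1=W_2(g-g_R)+O\big(e^{-2a(x+X)}+g^2\big).
\]
The error terms are integrable. For $g^2$, use Eq.~(\ref{wt}) with $\alpha=\sigma_*/2$ and $\beta=a-\sigma_*/2$. We split the remaining term at $y=2X$.
\begin{itemize}
\item For $-X\le y\le2X$, write $g-g_R=r+(g_L-g_M)$. By Eqs.~(\ref{exp}) and (\ref{parts}), the two weighted contributions are at most $C|t|e^{-\min(a,\,3a-2\sigma_*)X}$ and $Ce^{-X}$. The interval has length $3X$, so both are integrable.
\item For $y\ge2X$, the weighted contribution of $g_R$ is at most $Ce^{(\sigma_*-a-1/2)y}$. That of $g$ is at most
\[
Ce^{(\sigma_*-2a)y+aX}e^{ax}|g|\le Ce^{(\sigma_*-3a/2)y}e^{ax}|g| .
\]
Here $y$ dominates both $x$ and $|t|$, and $\sigma_*<\frac32a\le a+\frac12$. The first bound is integrable, and so is the second, by Eq.~(\ref{wt}) with $\alpha$ close to $a$.
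\end{itemize}
This proves the claim.

\emph{Step 4: the pole.} Put $\zeta=s+v\kappa$. For $0<\re\kappa<a+\frac12$ and $\re\zeta<2av$, the transform of $R_1$ converges absolutely, and
\[
\widetilde R_1=-\frac A2\,\frac{e^{\zeta-\mu}}{\mu-\zeta}\int Wf e^{\kappa y}dy-\frac{\bar A}2\,\frac{e^{\zeta-\bar\mu}}{\bar\mu-\zeta}\int W\bar f e^{\kappa y}dy .
\]
Take the path of Lemma~\ref{path} ending at $(\kappa_*,s_*)$. For $0<\vartheta<1$ it satisfies
\[
0<\re\kappa<\sigma_*,\qquad0\le\re s\le\tau_*,\qquad\re\zeta<\tau_*+v\sigma_*=2av .
\]
By Steps 1--3, $\Pi\widetilde R-\Pi\widetilde D$ is holomorphic near every point of the path with $0\le\vartheta<1$. By Eq.~(\ref{zero}) and the identity theorem, it vanishes at all these points.

Multiply by $\mu-\zeta$ and let $\vartheta\to1$, so that $\zeta\to\mu\ne\bar\mu$. The function $\Pi\widetilde D$ stays bounded, and so does the transform of $R-R_1$, by Eq.~(\ref{claim}). Only the first term of $\widetilde R_1$ survives, and we obtain
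\[
A\,\Pi(\kappa_*)\,\Gamma(v)=0 .
\]
Thus $\Gamma(v)=0$, and $v$ belongs to the finite set $\mathcal Z$ of Proposition~\ref{conv}.
\end{proof}

\subsection{Comparison with Collective Coordinates}

This subsection is interpretive and is not used in the proofs. For small $v$, the leading part $\alpha\varphi'$ of $h$ displaces the antikink by $-\re(A\alpha e^{\mu t})$, with $\alpha\approx8A_0/(\mu^2M_0)$. The corresponding equation of motion for the half-separation is
\[
M_0\ddot X=-8\re\big(A_0^2e^{-2(1+i)X}\big),
\]
which is the force law of \cite{DDMK}. That ordinary differential equation has exactly elastic rebounds, and separatrices converging exponentially to saddles. For $v\notin\mathcal Z$, parts (b) and (c) of Theorem~\ref{main} show that neither persists in this exact form for the field $u_v$.

The same recoil is what makes $\Gamma$ large. The displacement is proportional to $\varphi'$, whose tail contains $e^{-\bar\lambda y}$ as well as $e^{-\lambda y}$. The second of these continues the incident wave. The first becomes the converted wave $e^{-\kappa_*y}$.

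\section{Conclusions and Future Work}

We have shown that the nearly elastic rebound found in \cite{source} is not a pure two-kink process at any sufficiently small speed. The same holds at all but finitely many speeds up to $3/5$. The obstruction is a single linear coefficient, Eq.~(\ref{gamma}), and so the argument does not depend on how small the defect is.

Three questions remain open. We have not decided whether $\mathcal Z$ is empty, which is now a question about one linear ordinary differential equation. The rate in part (b) comes from the uniqueness class in part (a), and uniqueness without a rate would rule out convergence to an outgoing pair altogether. Finally, the proof gives no estimate of the defect as $v\to0$, nor of how it is shared between radiation and the internal mode observed in \cite{source}.

\end{document}
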